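# Sason's entropy bound from one application of Jensen's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sason bounded the difference of two entropies in terms of the total variation and local distances, and improved the bound when the likelihood ratio lies between 1/2 and 2. We prove both statements by differentiating the entropy along the segment between the two distributions and applying Jensen's inequality once. A variant of the computation gives the optimal bound under any likelihood-ratio constraint.

## 1. The theorem

Logarithms are natural and $0\log 0=0$. Write $H(p)=-\sum_k p_k\log p_k$ and $h(t)=H(t,1-t)$, so that $h'(t)=\log\frac{1-t}{t}$. Inequalities between vectors are coordinatewise.

For distinct probability vectors $p,q$ on $M$ letters, put

$$
\varepsilon=\frac12\sum_k|p_k-q_k|,\qquad \alpha=\frac{\max_k|p_k-q_k|}{\varepsilon}.
$$

Thus $\varepsilon$ is the total variation distance and $\alpha\varepsilon$ is the local distance.

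**Theorem 1** (Sason [1, Theorem 4]).

(a) *For all such $p,q$,*

$$
H(p)-H(q)\le \varepsilon\log(M\alpha-1)+h(\varepsilon).
$$

(b) *If $p\le 2q$, then*

$$
H(p)-H(q)\le \varepsilon\log\frac{M\alpha-1}{4}+h(\varepsilon).
$$

The right-hand sides are symmetric in $p$ and $q$. Hence (a) also bounds $|H(p)-H(q)|$, and so does (b) when $q/2\le p\le 2q$. These are the two assertions of [1].

**The hypothesis of (b).** In [1] the ratio condition is imposed "whenever $P_X,P_Y>0$". It must be understood to require equal supports. Otherwise $p=(\frac12,\frac12)$ and $q=(1,0)$ would qualify, and the bound would read $\log 2\le 0$. The proof in [1] uses exactly the condition $p\le 2q$, where $p$ is the distribution of larger entropy.

## 2. Previous proofs and what is new

Part (a) refines the bound $\varepsilon\log(M-1)+h(\varepsilon)$ of Zhang [2] and Audenaert [3], which is also attributed to Csiszár. I know three earlier proofs of (a).

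1. Sason [1] constructs a maximal coupling, conditions on its switching variable, and solves a non-convex optimization problem in $2M$ variables.

2. Jabbour and Datta [4] use majorization and conditioning. They obtain the optimal bound for every $\alpha$, which is smaller than (a) when $1/\alpha$ is not an integer.

3. The shortest is the classical case of an argument of Audenaert, Bergh, Datta, Jabbour, Capel and Gondolf [5]. Write $p=\varepsilon p_++(1-\varepsilon)c$ and $q=\varepsilon p_-+(1-\varepsilon)c$, where $p_+,p_-,c$ are distributions and $p_\pm$ have disjoint supports. The upper and lower bounds on the entropy of a mixture give
$$
H(p)-H(q)\le\varepsilon\bigl(H(p_+)-H(p_-)\bigr)+h(\varepsilon).\tag{1}
$$
They then bound $H(p_+)-H(p_-)$ by a relative-entropy lemma. Classically one can instead use the support-size bound for $H(p_+)$ and the min-entropy bound for $H(p_-)$.

Inequality (1) does not give (b), since for $M=2$ its right side is $h(\varepsilon)$. The only earlier proof of (b) that I know is Sason's. It computes the maximum a posteriori estimator of the switching variable and invokes an inequality of Ho and Verdú [6] between conditional entropy and error probability. The related bounds in [7, 8] involve $\max_k q_k$ in place of $\alpha$.

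**What is new.** Section 3 proves both parts of Theorem 1 from a single estimate of a derivative.

- For (a), one use of Jensen's inequality replaces the mixture decomposition and the four entropy estimates of the shortest route above.
- For (b), one denominator in the same estimate changes from $t$ to $\varepsilon+t$. The coupling, the estimator and the Ho–Verdú inequality are not needed.

The proof uses no property of entropy beyond its definition. Section 4 adds the optimal form of (b), which to my knowledge is new. Section 5 recovers Sason's extension to countable alphabets. Neither is needed for Theorem 1.

Integrating the derivative of entropy along a path is a known technique. Hanson and Datta [9] use the majorization flow, and Liu, Kanitschar, Arqand and Tan [10] use great circles. Here the path is a straight segment. The weights $d_k$ below are the entries of $p_\pm$, which already appear in [1].

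## 3. Proof of Theorem 1

Let

$$
A=\{i:p_i>q_i\},\qquad B=\{j:p_j<q_j\},\qquad d_k=\frac{|p_k-q_k|}{\varepsilon}\le\alpha .
$$

The $d_k$ sum to $1$ over $A$ and also over $B$. Hence $\alpha|B|\ge1$, and so $\alpha|A|\le M\alpha-1$.

Move from $q$ to $p$ along $r=r(t)=q+\frac t\varepsilon(p-q)$. The function $H(r(t))$ is continuous on $[0,\varepsilon]$. For $0<t<\varepsilon$ the coordinates in $A\cup B$ are positive and the others are constant, so

$$
\frac{d}{dt}H(r)=\sum_{j\in B}d_j\log r_j-\sum_{i\in A}d_i\log r_i
=\sum_{i\in A,\ j\in B}d_id_j\log\frac{r_j}{r_i}.\tag{2}
$$

On $A$ we have $r_i=q_i+td_i\ge td_i$. Thus $r$ gives mass at least $t$ to $A$, and so at most $1-t$ to $B$. Jensen's inequality with the weights $d_id_j$ gives

$$
\frac{d}{dt}H(r)\le\log\Bigl(\sum_{i\in A}\frac{d_i}{r_i}\cdot\sum_{j\in B}d_jr_j\Bigr)
\le\log\Bigl(\frac{|A|}{t}\cdot\alpha(1-t)\Bigr)
\le\log(M\alpha-1)+h'(t).\tag{3}
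$$

Integrating over $(0,\varepsilon)$ proves (a).

If $p\le2q$, then $q_i\ge p_i-q_i=\varepsilon d_i$ on $A$, so $r_i\ge(\varepsilon+t)d_i$. We may therefore replace $|A|/t$ by $|A|/(\varepsilon+t)$ in (3). This lowers the integrated bound by

$$
\int_0^\varepsilon\log\frac{\varepsilon+t}{t}\,dt
=\Bigl[(\varepsilon+t)\log(\varepsilon+t)-t\log t\Bigr]_0^\varepsilon=\varepsilon\log4,
$$

which proves (b). ∎

## 4. The optimal bound under a ratio constraint

Let $n=\lceil1/\alpha\rceil$. Both $A$ and $B$ have at least $n$ elements, so $M\ge2n$. Define the probability vector

$$
w=\bigl(\alpha,\dots,\alpha,\,1-(n-1)\alpha\bigr)\in\mathbb R^n,
$$

whose largest entry is $\alpha$.

**Theorem 2.** *Let $\kappa>1$ and $s=\varepsilon/(\kappa-1)$. If $p\le\kappa q$, then $s+\varepsilon\le1$ and*

$$
H(p)-H(q)\le\varepsilon\bigl(\log(M-n)-H(w)\bigr)+h(s+\varepsilon)-h(s).\tag{4}
$$

*Equality is attained for every triple $(M,\varepsilon,\alpha)$ that occurs under this hypothesis. The same is true under the two-sided hypothesis $q/\kappa\le p\le\kappa q$. With no ratio hypothesis, these conclusions hold with $s=0$.*

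The case $s=0$ is the theorem of Jabbour and Datta [4]. The quantity $\log(M-n)-H(w)$ is the value of Sason's optimization problem [1, Lemma 1]. The proof does not assume either result.

*Proof.* On $A$ we have $q_i\ge sd_i$. This is trivial if $s=0$, and otherwise it restates $p_i\le\kappa q_i$. Hence $r_i\ge(s+t)d_i$ on $A$ and $\sum_{j\in B}r_j\le1-s-t$. Taking $t=\varepsilon$ shows that $s+\varepsilon\le1$.

Let $d_A,d_B$ be the restrictions of $d$ to $A,B$, and put

$$
G=H(d_A)-H(d_B)=\sum_{i\in A,\ j\in B}d_id_j\log\frac{d_j}{d_i}.
$$

Subtract $G$ from (2) before applying Jensen's inequality:

$$
\frac{d}{dt}H(r)-G\le\log\Bigl(\sum_{i\in A}\frac{d_i^2}{r_i}\cdot\sum_{j\in B}r_j\Bigr)\le\log\frac{1-s-t}{s+t}=h'(s+t).
$$

(At fixed $t$, this is the classical case of [5, Lemma 2], which their proof of (a) applies at the uniform distribution.) Integration gives

$$
H(p)-H(q)\le\varepsilon G+h(s+\varepsilon)-h(s).
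$$

Now $H(d_A)\le\log|A|\le\log(M-n)$. Next consider a minimizer of $H$ among probability vectors on $B$ with entries at most $\alpha$. It cannot have two entries in $(0,\alpha)$: mass could be moved between them in either direction, and by strict concavity one direction would lower $H$. Its nonzero entries are therefore those of $w$. So $H(d_B)\ge H(w)$, and (4) follows.

For equality, consider the probability vectors on $M$ letters

$$
u_x=\Bigl((1-x)w,\ \frac{x}{M-n},\dots,\frac{x}{M-n}\Bigr),\qquad 0\le x\le 1.
$$

They satisfy $H(u_x)=h(x)+(1-x)H(w)+x\log(M-n)$. Take $q^*=u_s$ and $p^*=u_{s+\varepsilon}$. Their total variation distance is $\varepsilon$. Their local distance is $\alpha\varepsilon$, because $1/(M-n)\le1/n\le\alpha$. They give equality in (4). When $s=\varepsilon/(\kappa-1)$ we have $s+\varepsilon=\kappa s$, so $p^*\le\kappa q^*$.

Finally, the two-sided hypothesis implies $|p_k-q_k|\le\frac{\kappa-1}{\kappa+1}(p_k+q_k)$. Summing over $k$ gives $s\le1/(\kappa+1)$. This is equivalent to $1-s\le\kappa(1-\kappa s)$, so $q^*\le\kappa p^*$ as well. ∎

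For example, let $M$ be even, let $p$ be uniform, and let $q$ alternate between $\frac1{2M}$ and $\frac3{2M}$, as in [1, Example 1]. Theorem 1(b) gives approximately $0.216$. Theorem 2 with $\kappa=2$ gives the exact difference $\log2-h(\frac14)\approx0.131$.

## 5. Countable alphabets

For completeness we deduce [1, Theorem 5], using Sason's device of merging the tail into one letter.

**Corollary 3.** *Let $p,q$ be distributions on $\{1,2,\dots\}$, and let $M$ be an integer with $p_k=0$ for $k\ge M$. Suppose that*

$$
0<\eta_2\le\varepsilon\le\eta_1<1,\qquad \sup_k|p_k-q_k|\le\eta_3,
$$

$$
\sum_{k\ge M}q_k\le\eta_3,\qquad -\sum_{k\ge M}q_k\log q_k\le\eta_4,\qquad
L:=\frac{M\eta_3}{\eta_2}\ge\frac1{1-\eta_1}.
$$

*Then $|H(p)-H(q)|\le\eta_1\log(L-1)+h(\eta_1)+\eta_4$.*

*Proof.* Put $\tau=\sum_{k\ge M}q_k$ and $\tilde q=(q_1,\dots,q_{M-1},\tau)$. As distributions on $M$ letters, $p$ and $\tilde q$ have total variation distance $\varepsilon$ and local distance at most $\eta_3$. Theorem 1(a) gives

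$$
|H(p)-H(\tilde q)|\le\varepsilon\log(L-1)+h(\varepsilon)\le\eta_1\log(L-1)+h(\eta_1).
$$

The last step holds because $x\log(L-1)+h(x)$ increases on $[0,1-1/L]$, which contains $\eta_1$. Also

$$
H(q)-H(\tilde q)=\sum_{k\ge M,\ q_k>0}q_k\log\frac{\tau}{q_k}\in[0,\eta_4],
$$

since $q_k\le\tau\le1$ for $k\ge M$. The triangle inequality finishes the proof. ∎
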